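# Induced-Gravity GUT-Scale Higgs Inflation with a Planckian Cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct a supergravity model in which the Higgs field that breaks $U(1)_{B-L}$ at $M_{\rm GUT}=2\cdot10^{16}$ GeV drives inflation and induces the Planck mass $m_{\rm P}$, while the whole Higgs sector stays weakly coupled up to $m_{\rm P}$. The existing models of this kind lack the last property. We prove that their geometric cut-off, and that of a much wider class of Kähler potentials, is below $3M_{\rm GUT}/2g$, where $g$ is the gauge coupling. We also prove that a Planckian cut-off forces a Stückelberg term in the Kähler potential. Our model contains this term, has a renormalizable superpotential, and uses only integer coefficients for its logarithms. As its one free parameter varies over three decades, it gives $n_{\rm s}\simeq0.970$–$0.972$ and $r\simeq0.004$–$0.032$. The $\mu$ term and non-thermal leptogenesis can be included. At leading order, the Majorana couplings respect unitarity up to $m_{\rm P}$ at every multiplicity if the right-handed neutrino masses are at most about $10^{12}$ GeV.

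## I. Introduction

In *induced gravity* (IG) the Planck mass originates from the vacuum value of a scalar field [1]. If that field is a real gauge singlet, it can drive Starobinsky-like inflation in a theory that remains perturbative up to $m_{\rm P}$ [2]. Pallis and Shafi [3] identified it instead with the Higgs field of a *grand unified theory* (GUT) in supergravity, and used gauge coupling unification to fix one parameter. We call this scenario *IG Higgs inflation* (IGHI). They inferred a cut-off equal to $m_{\rm P}$ by expanding the action along the inflaton direction.

The most recent version of IGHI is due to Pallis [4]. It reaches $n_{\rm s}\simeq0.972$, as current data prefer [5], without adjusting the coefficient of the logarithm in the Kähler potential. Its stated cut-off, however, is only $2.9\cdot10^{16}$ GeV.

A charged inflaton comes with a massive vector multiplet, whose interactions the expansion in Ref. [3] does not test. Goldstone modes are known to lower the cut-off in other non-minimal models [6]. We include this multiplet and obtain three results:

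1. The cut-off of the models in Ref. [3] is at or below the GUT scale. The same bound holds for a broad class of Kähler potentials that contains Ref. [4].
2. If the Kähler potential depends on quadratic invariants, a Planckian cut-off requires a one-component Higgs field. It also fixes the leading dependence on the eaten superfield.
3. An explicit model has a Planckian cut-off together with IG, the unification condition and the preferred $n_{\rm s}$. Its cut-off is about 85 times that of Ref. [4], and its $r$ is larger by a factor of 70 or more.

Several ingredients are borrowed. The link between field-space geometry and unitarity is developed in Refs. [7, 8]. We use the supersymmetric Stückelberg term [9], a shift symmetry acting on a product of fields [10], and the stabilizer of Ref. [11]. The resulting inverse-power plateau belongs to a known family [12]. The new elements are the bounds and an IGHI model that evades them.

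Sec. II derives the bounds. Sec. III presents the model and its predictions, Sec. IV a post-inflationary completion, and Sec. V our conclusions. Subscripts on $K$ denote derivatives. We work in the Einstein frame and set $m_{\rm P}=2.433\cdot10^{18}$ GeV to unity unless units are shown.

## II. Cut-off Scale of IGHI

We describe the framework in Sec. II A, prove the general bounds in Sec. II B, and apply them to earlier models in Sec. II C.

### A. General Framework

#### 1. Set-up

As in Refs. [3, 4], the superpotential is

$$W=\lambda S\left(\bar\Phi\Phi-M^2/4\right).\tag{1}$$

Here $S$ is a singlet, and $\Phi,\bar\Phi$ lie in conjugate representations of dimension $d$. For $U(1)_{B-L}$ we have $d=1$, with the charges normalized to $\pm1$. We allow $K$ to be any function of $|S|^2$ and of

$$X=\bar\Phi\Phi,\qquad X^*,\qquad \rho=|\Phi|^2+|\bar\Phi|^2,\tag{2}$$

that is symmetric under $X\leftrightarrow X^*$. For $d=1$ this amounts to gauge, R, C and CP invariance.

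Inflation proceeds on the D-flat locus

$$\Sigma:\qquad S=0,\qquad \Phi=\phi\,e/2,\qquad\bar\Phi=\Phi^\dagger,\tag{3}$$

where $e$ is a complex unit vector. The vacuum lies at $\phi=M$. The IG requirement is that the non-minimal coupling to gravity on $\Sigma$ be

$$f_{\cal R}=e^{-K/N}=\phi^2/M^2\tag{4}$$

for some $N>0$. In particular, $K$ is singular at $\phi=0$.

#### 2. Measures of the Cut-off

The scalar manifold has the metric $2K_{\alpha\bar\beta}dz^\alpha dz^{*\bar\beta}$. We call a length $\ell$ *admissible* if two conditions hold:

- Every geodesic from the vacuum can be followed for a distance $\ell$ with $K$ smooth and the metric positive.
- All sectional curvatures in this ball lie between $-1/\ell^2$ and $1/\ell^2$.

The *geometric cut-off* $L$ is the supremum of the admissible lengths.

This is a coordinate-independent form of the usual power counting. The curvature is the coefficient of the two-derivative operators of dimension six, and the distance to a singularity limits the convergence of the operator expansion [7, 8].

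For specific models we also use amplitudes directly. Let $\mathcal T$ be the connected tree-level transition matrix between normalized states of fixed total momentum, with center-of-mass energy $\sqrt s$. Perturbative unitarity requires $\|\mathcal T\|\le1$ [8]. The massless $j$-body phase space is

$$\Pi_j=\frac{1}{8\pi}\frac{(s/16\pi^2)^{j-2}}{(j-1)!\,(j-2)!}.\tag{5}$$

A $j\to j$ amplitude $\mathcal A$ of identical bosons that depends only on $s$ gives the matrix element $\mathcal A\,\Pi_j/j!$.

#### 3. Geometry of the D-flat Locus

The slice $S=0$ is the fixed set of the R symmetry. Within it, $\Sigma$ is the fixed set of the antiholomorphic isometry $\Phi\leftrightarrow\bar\Phi^\dagger$. Both are therefore totally geodesic.

Under a variation of $e$, the holomorphic differentials of $X$ and $\rho$ vanish. On such variations the Kähler metric acts as $K_\rho$ times the flat one. The metric on $\Sigma$ is thus

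$$d\chi^2+v(\chi)^2\,d\Omega^2_{2d-1},\qquad v^2=\phi^2K_\rho,\tag{6}$$

where $\chi$ is the canonical inflaton measured from the vacuum. Curves of constant $e$ are geodesics.

For $d=1$ the gauge boson mass is $M_{BL}=gv$. With the unified coupling $g=0.7$, the unification condition of Ref. [3] gives

$$v_0\equiv v(0)=M_{\rm GUT}/g=0.01174=2.86\cdot10^{16}\ {\rm GeV}.\tag{7}$$

For $d\ge2$ the same holds up to a group-theory factor.

For $d=1$ it is convenient to write

$$\Phi=\tfrac12M\sqrt T\,e^{u},\qquad\bar\Phi=\tfrac12M\sqrt T\,e^{-u},\qquad y=u+u^*=\ln|\Phi/\bar\Phi|.\tag{8}$$

Then $T=4X/M^2$ is gauge invariant, $u$ is the eaten superfield, and $\rho=2|X|\cosh y$. On $\Sigma$ all terms with an odd number of $y$ derivatives vanish, while

$$K_{yy}=\frac{v^2}{2},\qquad K_{yyyy}=\frac{v^2}{2}+\frac34\phi^4K_{\rho\rho},\qquad\frac{|K_{yyT}|^2}{K_{TT^*}}=\frac{v^2v'^2}{2},$$

with $v'=dv/d\chi$. The sectional curvature of the $u$ plane is $-\mathcal H$, where

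$$\mathcal H=\frac{K_{yyyy}-|K_{yyT}|^2/K_{TT^*}}{K_{yy}^2}=\frac{2(1-v'^2)}{v^2}+\frac{3\phi^4K_{\rho\rho}}{v^4}.\tag{9}$$

In Kähler normal coordinates the Lagrangian contains $\mathcal H|\hat u|^2|\partial\hat u|^2$, with $\hat u$ canonically normalized. This gives $\mathcal A(\hat u\hat u\to\hat u\hat u)=\mathcal Hs$ for $\sqrt s\gg M_{BL}$. Unitarity then requires

$$s\le16\pi/|\mathcal H|.\tag{10}$$

### B. General Bounds

Let $\ell$ be admissible. Since $K$ is singular at $\phi=0$, we have $\phi>0$, and hence $v>0$, for $|\chi|\le\ell$. The radial sectional curvature of Eq. (6) is $-v''/v$, so $v''\le v/\ell^2$. Multiplying by $\sinh(1-\chi/\ell)$ and integrating by parts gives

$$0\ge\int_0^\ell\left(v''-\frac v{\ell^2}\right)\sinh\left(1-\frac\chi\ell\right)d\chi=\frac{v(\ell)}{\ell}-v'(0)\sinh1-\frac{v_0}{\ell}\cosh1.$$

We use $v(\ell)>0$ and repeat the argument with $\chi\to-\chi$ to find

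$$|v'(0)|\le(v_0/\ell)\coth1,\qquad\coth1=1.313\ldots\tag{11}$$

A canonical Higgs field has $v'=1$, which cancels the $1/v^2$ term in Eq. (9). Eq. (11) forbids this cancellation in IGHI when $\ell\gg v_0$. There are three consequences.

*(a) If $d=1$ and $K_{\rho\rho}\ge0$ at the vacuum, then $L<3v_0/2$.* Eqs. (9) and (11) give

$$\frac1{\ell^2}\ge\mathcal H\ge\frac2{v_0^2}-\frac{2\coth^21}{\ell^2},$$

so $\ell\le(\coth^21+1/2)^{1/2}v_0<1.492\,v_0$. The hypothesis holds for every $K$ that reduces at $S=0$ to

$$K=a_0+b_0\rho-\sum_jN_j\ln(a_j+b_j\rho),\qquad N_j>0,\tag{12}$$

where $a_j$ and $b_j$ are arbitrary functions of $X$ and $X^*$. No choice of coefficients or number of logarithms avoids the bound.

*(b) If $d\ge2$, then $L<5v_0/3$ for every $K$ of Sec. II A.* The sphere in Eq. (6) now has tangent planes, with sectional curvature $(1-v'^2)/v^2$. Requiring this to be at most $1/\ell^2$ and using Eq. (11) gives $\ell\le(\coth^21+1)^{1/2}v_0<1.651\,v_0$.

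*(c) If $d=1$ and $\ell$ is admissible, then at $T=1$ and $S=0$*

$$\left|\frac{\sqrt{2K_{yy}}}{v_0}-1\right|\le\frac{33}{32}\frac{v_0|y|}{\ell}\qquad\text{for}\quad|y|\le\frac{\ell}{3v_0}.\tag{13}$$

To prove this we work in the slice $S=0$. The Killing vector $k=\partial/\partial\,{\rm Im}\,u$ has norm $|k|=\sqrt{2K_{yy}}$.

By Eq. (6), $\nabla k$ acts on the tangent plane of $\Sigma$ as $v'$ times a rotation. It also commutes with the complex structure, which maps that plane onto its orthogonal complement. Hence $\|\nabla k\|=|v'(0)|$ at the vacuum.

Along a geodesic from the vacuum, with arc length $\tau$, the vector $k$ is a Jacobi field. In a parallel frame it therefore obeys $|d^2k/d\tau^2|\le|k|/\ell^2$. Let $D$ be the maximum of $|k-k(0)|$ on $[0,\tau]$. Integrating twice and using Eq. (11),

$$D\le1.32\,v_0\tau/\ell+(v_0+D)\,\tau^2/2\ell^2.$$

For $\tau\le\ell/4$ this gives $D\le3v_0\tau/2\ell$. In particular, $|k|\le11v_0/8$ within distance $\ell/4$ of the vacuum.

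The curve $T=1$, $u=y/2$ has speed $|k|/2$. While it stays in this ball, its length is at most $11v_0|y|/16$. For $|y|\le\ell/3v_0$ that is less than $\ell/4$, so the curve cannot leave the ball. Inserting $\tau\le11v_0|y|/16$ in the bound on $D$ proves Eq. (13).

For $\ell=1$, Eq. (13) applies up to $|y|\simeq28$. Since $K_y=0$ at $y=0$, two integrations show that a Planckian cut-off forces

$$K-\langle K\rangle=\frac{v_0^2}{4}\ln^2\left|\frac{\Phi}{\bar\Phi}\right|\,\big[1+O(v_0|y|)\big].\tag{14}$$

This is a Stückelberg term.

### C. Application to Earlier Models

*(a) $K_{1\cal R}$ and $K_{2\cal R}$ of Ref. [3].* At $S=0$ both equal $-N\ln[c_{\cal R}(X+X^*)-\rho/N]$. Here $v^2=2N/(Nc_{\cal R}-1)$ is constant and $K_{\rho\rho}=K_\rho^2/N$. Eq. (9) gives

$$\mathcal H=2/v_0^2+3/N.\tag{15}$$

Thus $L<v_0/\sqrt2$, and Eq. (10) fails at $\sqrt s\simeq\sqrt{8\pi}\,v_0=1.4\cdot10^{17}$ GeV.

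*(b) $K_1$, $K_2$ and $K_3$ of Ref. [3].* At $S=0$ the first two equal

$$-N\ln[c_+(\rho+X+X^*)]+c_-(\rho-X-X^*),$$

and the third has the same metric on $\Sigma$. For all three, $v^2=c_-\phi^2-N$ and $d\chi=\sqrt{2N+v^2}\,d\phi/\phi$. It follows that

$$\frac{d(v^2)}{d\chi}=\frac{2(N+v^2)}{\sqrt{2N+v^2}}\ge\sqrt{2N}\qquad\text{for }v^2\ge0.\tag{16}$$

So $v^2$ changes sign within a distance $v_0^2/\sqrt{2N}$ of the vacuum, and this distance bounds $L$. For $N=2$ it equals $7\cdot10^{-5}$. Any inflaton oscillation of larger amplitude enters a region where $u$ is a ghost.

For $K_1$ and $K_2$ we have $K_{\rho\rho}=N/\phi^4$, so $\mathcal H\simeq2N/v_0^4$. At $\sqrt s=10M_{BL}$, Eq. (10) is violated by a factor larger than $10^4$.

*(c) The model of Ref. [4].* Here $K=-2\ln|T|+\rho-X-X^*$ at $S=0$. The field $\phi$ is canonical and $v=\phi$, so $L\le M=v_0$, in agreement with the cut-off stated there.

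The potential is $\lambda^2M^4(1-M^2/\phi^2)^2/16$. Its twelfth derivative at the vacuum is $33\cdot13!\,\lambda^2/16M^8$. For the quoted $\lambda=0.04$, the $6\to6$ element of $\mathcal T$ at order $\lambda^2$ has magnitude $0.39\,(s/16\pi^2M^2)^4$. It exceeds unity at $\sqrt s\simeq4\cdot10^{17}$ GeV.

**Table I.** Cut-off of the Higgs sector for $M_{BL}=M_{\rm GUT}$, $g=0.7$ and $N=2$.

| Model | $L$ (GeV) | Tree-level unitarity |
|---|---|---|
| $K_{2\cal R}$ of Ref. [3] | $\le2.0\cdot10^{16}$ | fails by $1.4\cdot10^{17}$ GeV |
| $K_2$ of Ref. [3] | $\le1.7\cdot10^{14}$ | vector multiplet strongly coupled |
| Ref. [4] | $\le2.9\cdot10^{16}$ | fails by $4\cdot10^{17}$ GeV |
| Sec. III | $2.4\cdot10^{18}$ | holds up to $m_{\rm P}$ |

## III. Inflationary Model

We define the model in Sec. III A, examine its potential in Sec. III B, and derive the observables in Sec. III C.

### A. Embedding in Supergravity

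#### 1. Set-up

We keep Eq. (1) with $d=1$ and take

$$K=-2\ln\left[c_{\cal R}(X+X^*)\right]-\kappa c_{\cal R}^2(X-X^*)^2+\frac{1}{2c_{\cal R}}\ln^2\left|\frac\Phi{\bar\Phi}\right|+2\ln\left(1+\frac{|S|^2}2\right),\tag{17}$$

with $\kappa\ge0$. The first term induces gravity. The second is invariant under real shifts of $X$. The third is the one required by Eq. (14), and the last stabilizes $S$. Using the same $c_{\cal R}$ in the first and third terms involves no tuning, since a common rescaling of $\Phi$ and $\bar\Phi$ always achieves it.

#### 2. Induced-Gravity and Unification Requirements

On $\Sigma$ we have $f_{\cal R}=e^{-K/2}=c_{\cal R}\phi^2/2$ and $v^2=2/c_{\cal R}$. Eqs. (4) and (7) therefore fix

$$M=v_0,\qquad c_{\cal R}=2/M^2=1.45\cdot10^4.\tag{18}$$

In the Jordan frame the potential is $\lambda^2(\phi^2-M^2)^2/16$, the gauge boson mass is $g\phi$, and the Planck mass is $\phi/M$. Both masses thus come from the Higgs field.

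In the Einstein frame $M_{BL}=M_{\rm GUT}$ at all times, as for $K_{2\cal R}$. The gauge symmetry is never restored, so no cosmic strings form.

#### 3. Cut-off Scale

Write $T=x+ib$ with $x>0$, and define $U=Mu/\sqrt2=(\sigma+ia)/\sqrt2$ and $m=\lambda M^2/4$. The model becomes

$$K=-2\ln x+\kappa b^2+\sigma^2+2\ln(1+|S|^2/2),\qquad W=mS(T-1).\tag{19}$$

The large number $c_{\cal R}$ has disappeared. The gauge multiplet enters only through the superfield mass term with coefficient $M_{BL}$.

The scalar manifold is a product of three surfaces:

- The $U$ surface is a flat cylinder.
- The $S$ surface is a unit sphere, with $S=\infty$ at distance $\pi$.
- The $T$ half-plane has the complete metric $G(dx^2+db^2)$, with $G=\kappa+1/x^2$.

With $w=\kappa x^2$, the curvature of the last factor is

$$-\frac{1}{2G}\frac{d^2\ln G}{dx^2}=-\frac{1+3w}{(1+w)^3}\in[-1,0).\tag{20}$$

All sectional curvatures of the product lie in $[-1,1]$. Hence

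$$L=m_{\rm P}\qquad\text{for every }\kappa\ge0\text{ and every }M.\tag{21}$$

We must also check the potential and fermionic vertices, and backgrounds other than the vacuum. Around $x=x_0$, set

$$T=x_0[1+\gamma(\delta_1+i\delta_2)],\qquad\gamma=(1+\kappa x_0^2)^{-1/2}\le1.$$

After a constant Kähler transformation we obtain, exactly,

$$\begin{aligned}K&=-2\ln(1+\gamma\delta_1)+(1-\gamma^2)\delta_2^2+\sigma^2+2\ln(1+|S|^2/2),\\W&=mS\left[1-1/x_0+\gamma(\delta_1+i\delta_2)\right].\end{aligned}\tag{22}$$

All fields are canonical at the expansion point.

The energy density starts below the plateau value $m^2$ and decreases, so Eq. (24) below gives $|1-1/x_0|\le1$ throughout inflation and reheating. Also $m$ and $M_{BL}$ are much smaller than one. The supergravity vertices are built from derivatives of Eq. (22). Each is therefore bounded, in Planck units, by a number independent of $c_{\cal R}$, $\kappa$ and $x_0$. The cut-off is Planckian in all channels and on all these backgrounds.

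### B. Inflationary Potential

#### 1. Tree-Level Result

Let $q=|S|^2$. The required quantities are

$$K^{SS^*}|D_SW|^2=m^2|T-1|^2(1+3q/2)^2,\qquad K_T=-1/x-i\kappa b,\qquad K_U=\sqrt2\,\sigma,$$

together with $K^{TT^*}=2/G$ and the D term $M\sigma$. The complete potential is

$$\begin{aligned}V={}&\frac{m^2e^{\kappa b^2+\sigma^2}}{x^2}\left(1+\frac q2\right)^2\left[|T-1|^2\left(1+\frac94q^2+2\sigma^2q\right)+\frac{2q}{G}\left|1+(T-1)K_T\right|^2\right]\\&+\frac12M_{BL}^2\sigma^2.\end{aligned}\tag{23}$$

Every term is non-negative, and so

$$V\ge V_{\rm HI}(x)=m^2(1-1/x)^2,\tag{24}$$

with equality only for $b=\sigma=S=0$. The inflationary path, on which $x=\phi^2/M^2$, is thus the global minimum at each fixed $x$. The vacuum $x=1$ is unique up to gauge transformations.

#### 2. Stability and Loop Corrections

Define $H^2=V_{\rm HI}/3$ and

$$\epsilon=\frac1{2G}\left(\frac{d\ln V_{\rm HI}}{dx}\right)^2=\frac{2}{(1+w)(x-1)^2}.\tag{25}$$

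The covariant Hessian of Eq. (23), with $\Gamma^x_{bb}=1/[x(1+w)]$, gives

$$\begin{aligned}m_\sigma^2&=M_{BL}^2+6H^2,\qquad m_S^2=3H^2(1+\epsilon),\\m_b^2&=6H^2\left[1+\frac\epsilon2+\frac{1+2w}{(1+w)^2(x-1)}\right].\end{aligned}\tag{26}$$

All three exceed $3H^2$ for $x>1$, so inflation is effectively single-field.

The whole spectrum lies below the cut-off. In the Coleman–Weinberg potential the terms of order $M_{BL}^4$ cancel within the vector multiplet. The terms of order $M_{BL}^2H^2$ are proportional to $V_{\rm HI}$ and only renormalize $\lambda$. The remainder is of order $H^4$ and is negligible.

### C. Inflation Analysis

#### 1. Analytic Results

The number of e-foldings obeys $dN_\star/dx=(1+w)(x-1)/2x$. Integration gives

$$N_\star=P(x_\star)-P(x_{\rm f}),\qquad P(x)=\kappa\left(\frac{x^3}6-\frac{x^2}4\right)+\frac{x-\ln x}{2},\tag{27}$$

where $\epsilon(x_{\rm f})=1$. At first order in slow roll, $r=16\epsilon$ and $n_{\rm s}-1=-2\epsilon+d\ln\epsilon/dN_\star$. Hence

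$$r=\frac{32}{(1+w_\star)(x_\star-1)^2},\qquad 1-n_{\rm s}=\frac{4(x_\star+1)}{(1+w_\star)(x_\star-1)^2}+\frac{4w_\star}{(1+w_\star)^2(x_\star-1)}.\tag{28}$$

For $\kappa=0$ these are the Starobinsky-type predictions of Ref. [3] with $N=2$, now with a Planckian cut-off. For $w_\star\gg1$ and $x_\star\gg1$ they reduce to

$$n_{\rm s}\simeq1-\frac{4}{3N_\star},\qquad r\simeq\frac{32\,\kappa^{1/3}}{(6N_\star)^{4/3}}.\tag{29}$$

In this regime $n_{\rm s}$ does not depend on $\kappa$, as expected for an inverse-power plateau [12].

The amplitude $A_{\rm s}=2.1\cdot10^{-9}$ fixes $m$, and with it $\lambda$ and the inflaton mass:

$$m=\frac{x_\star}{x_\star-1}\sqrt{\tfrac32\pi^2rA_{\rm s}},\qquad\lambda=\frac{4m}{M^2},\qquad m_{\delta\phi}=m\sqrt{\frac2{1+\kappa}}.\tag{30}$$

#### 2. Comparison with the Data

The minimum is quadratic, so the oscillations behave as matter. For $k_\star=0.05/{\rm Mpc}$ and $g_*=228.75$, the standard matching [13] gives

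$$N_\star\simeq61.0+\frac14\ln\frac{V_{\rm HI}(x_\star)^2}{V_{\rm HI}(x_{\rm f})}+\frac1{12}\ln\frac{\pi^2g_*T_{\rm rh}^4}{30\,V_{\rm HI}(x_{\rm f})}.\tag{31}$$

With $T_{\rm rh}\simeq10^9$ GeV, as found in Sec. IV C, this yields $N_\star=51\pm0.5$ for $\kappa\le10$. Table II evaluates Eqs. (27), (28) and (30).

**Table II.** Parameters and observables for $N_\star=51$. Higher slow-roll orders affect $n_{\rm s}$ at the level of $10^{-3}$.

| $\kappa$ | $x_{\rm f}$ | $x_\star$ | $\phi_\star$ | $\lambda$ | $m_{\delta\phi}/10^{13}$ GeV | $n_{\rm s}$ | $r$ |
|---|---|---|---|---|---|---|---|
| 0 | 2.414 | 108.2 | 0.122 | 0.27 | 3.2 | 0.9620 | 0.0028 |
| 0.01 | 2.376 | 29.09 | 0.063 | 0.35 | 4.1 | 0.9704 | 0.0043 |
| 0.1 | 2.167 | 14.53 | 0.045 | 0.49 | 5.5 | 0.9719 | 0.0079 |
| 1 | 1.713 | 7.193 | 0.031 | 0.75 | 6.3 | 0.9718 | 0.0158 |
| 10 | 1.328 | 3.693 | 0.023 | 1.26 | 4.5 | 0.9704 | 0.0321 |

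*Planck*, ACT, SPT and BICEP/*Keck* give $n_{\rm s}=0.9682\pm0.0032$ and $r<0.034$. Adding DESI gives $n_{\rm s}=0.9728\pm0.0029$ [5]. Every entry with $0.01\le\kappa\le10$ obeys the bound on $r$. Each lies within $1.2\sigma$ of the first value of $n_{\rm s}$ and within $1\sigma$ of the second. Experiments with $\sigma(r)\simeq10^{-3}$ can test this whole range, whereas Ref. [4] predicts $r\simeq6\cdot10^{-5}$.

The small $\phi_\star$ also reduces the sensitivity to the leading Planck-suppressed term in $W$, namely $\beta\lambda SX^2$. With this term,

$$\frac{d\ln V_{\rm HI}}{dx}=\frac{2(1+\zeta)}{x(x-1+\zeta)},\qquad\zeta=\frac{\beta M^2x^2}{4}.\tag{32}$$

At horizon exit $\zeta=0.002\beta$ for $\kappa=1$, and $|\zeta|<0.03|\beta|$ for all $\kappa\ge0.01$ in Table II. The same formula gives $\zeta\simeq0.4\beta$ in the Starobinsky limit. It gives $\zeta\simeq200\beta$ for Ref. [4], where $\phi_\star=0.585$.

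## IV. A Post-Inflationary Completion

We now check that the low-energy sector of Ref. [3] can be attached to the model. Numerical values refer to $\kappa=1$, for which $m=2.6\cdot10^{-5}$.

### A. Set-up and the $\mu$ Term

We add the fields of the *minimal supersymmetric standard model* (MSSM) and three right-handed neutrinos $N_i^c$, all with canonical terms in $K$. Besides the MSSM Yukawa couplings, $W$ acquires the terms

$$\lambda_\mu SH_uH_d+\lambda_i\bar\Phi N_i^{c\,2}+h_{ij}N_i^cL_jH_u.\tag{33}$$

The Majorana masses are $M_i=\lambda_iM$.

During inflation the factor $e^K$ gives each new scalar a mass squared $3H^2$. The sneutrinos receive a further $M_i^2/x$. The Higgs doublets have eigenvalues $3H^2[1\pm\lambda_\mu/m(x-1)]$, which stay positive until the end of inflation if $\lambda_\mu<1.8\cdot10^{-5}$.

The $\mu$ term arises by the mechanism of Ref. [14]. Consider a hidden sector added separately to $K$ and $W$, with $\langle W\rangle=m_{3/2}$. At $T=1$ the dominant $S$-dependent part of the potential is $K^{TT^*}|mS-m_{3/2}|^2$. Therefore

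$$\langle S\rangle=m_{3/2}/m,\qquad\mu=\lambda_\mu m_{3/2}/m.\tag{34}$$

For example, $\lambda_\mu=10^{-6}$ and $m_{3/2}=25$ TeV give $\mu\simeq1$ TeV.

### B. Unitarity of the Majorana Couplings

The second term in Eq. (33) is the only one that brings inverse powers of $M$ back into the vertices. At $T=1$ it reads

$$W_N=\tfrac12\sum_iM_iN_i^{c\,2}\,e^{-U/f},\qquad f=M/\sqrt2.\tag{35}$$

Such exponentials are constrained most strongly by processes with many particles [8, 15], so we sum over all multiplicities. We work at first order in $M_i$, neglect the other couplings and Planck-suppressed terms, and take $\sqrt s\gg M_{BL}$.

At this order the interaction is $-\frac12W_{N,AB}\psi^A\psi^B+{\rm h.c.}$ Consider a process with $j$ incoming and $k$ outgoing particles, and let $p=j+k$. If legs $a$ and $b$ are the fermions, the squared amplitude is $|W_{N,A_1\ldots A_p}|^2\,|2p_a\cdot p_b|$. The sums over species and over pairs are

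$$\sum_{A_1\ldots A_p}|W_{N,A_1\ldots A_p}|^2=\binom p2\frac{M_N^2}{f^{2p-4}},\qquad\sum_{a<b}|2p_a\cdot p_b|=4s,$$

where $M_N^2=\sum_iM_i^2$. In the second sum the incoming pairs give $s$, the outgoing pairs $s$, and the mixed pairs $2s$.

The conjugate interaction doubles the result, so

$$\begin{aligned}\|\mathcal T\|^2\le{\rm Tr}\,\mathcal T^\dagger\mathcal T&=8sM_N^2\sum_{j,k\ge2}\binom{j+k}2\frac{\Pi_j\Pi_k}{j!\,k!\,f^{2(j+k)-4}}\\&=4z\frac{M_N^2}{M^2}\left(F_0F_2+F_1^2\right).\end{aligned}\tag{36}$$

Here $z=s/8\pi^2M^2$ and

$$F_l=\sum_{j\ge2}\frac{j!}{(j-l)!}\,t_j,\qquad t_j=\frac{z^{j-2}}{j!\,(j-1)!\,(j-2)!}.$$

The bound increases with $s$, so it suffices to evaluate it at $\sqrt s=m_{\rm P}$, where $z=91.8$. There

$$t_2,\ldots,t_{10}=0.50,\ 7.65,\ 29.3,\ 44.8,\ 34.3,\ 15.0,\ 4.10,\ 0.75,\ 0.10,$$

and each later term is less than a tenth of the preceding one. This gives $F_0\simeq136.5$, $F_1\simeq717$ and $F_2\simeq3250$, and so $\|\mathcal T\|\le1.9\cdot10^4M_N/M$. A sufficient condition for unitarity up to $m_{\rm P}$ in all these channels together is

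$$M_N\le1.5\cdot10^{12}\ {\rm GeV}.\tag{37}$$

Unlike Eq. (21), this statement depends on the numerical value of $M$.

### C. Non-Thermal Leptogenesis

#### 1. Inflaton Decay

Near the vacuum $x=1+\gamma\delta_1$, with $\gamma^2=1/(1+\kappa)$. The physical Yukawa couplings scale as $1/x$ and the Majorana masses as $x^{-1/2}$. The potential also contains $\lambda_\mu m\gamma\,\delta_1H_uH_d+{\rm h.c.}$ The resulting widths are

$$\Gamma_t=\frac{3\gamma^2y_t^2m_{\delta\phi}^3}{128\pi^3},\qquad\Gamma_H=\frac{\lambda_\mu^2m_{\delta\phi}}{8\pi},\qquad\Gamma_N=\frac{\gamma^2M_N^2m_{\delta\phi}}{64\pi}.\tag{38}$$

The first is the sum of 36 three-body channels from the top Yukawa coupling, each of width $\gamma^2y_t^2m_{\delta\phi}^3/1536\pi^3$. We omit the other Yukawa couplings and loop-induced decays, so the numbers below are accurate only to factors of order one.

We take $y_t=0.5$, $\lambda_\mu=10^{-6}$ and

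$$(M_1,M_2,M_3)=(1,\ 1.05,\ 0.1)\cdot10^{12}\ {\rm GeV},$$

which satisfies Eq. (37). The three widths are then $3.9$, $2.5$ and $0.056$ GeV. With $\Gamma$ their sum, and in the conventions of Ref. [3],

$$T_{\rm rh}=\left(\frac{72}{5\pi^2g_*}\right)^{1/4}\sqrt{\Gamma m_{\rm P}}\simeq1.1\cdot10^9\ {\rm GeV}.\tag{39}$$

#### 2. Baryon and Gravitino Abundances

All $M_i$ are far above $T_{\rm rh}$, so washout is negligible. For a CP asymmetry $\varepsilon$ per decay, the baryon yield is [3, 16]

$$|Y_B|=0.35\cdot\frac52\,\frac{T_{\rm rh}}{m_{\delta\phi}}\frac{\Gamma_N}{\Gamma}\,|\varepsilon|\simeq1.3\cdot10^{-7}\,|\varepsilon|.\tag{40}$$

We fix $h_{ij}$ by the Casas–Ibarra parametrization [17], which reproduces the oscillation data for any complex orthogonal matrix $R$. It gives

$$(hh^\dagger)_{ij}=\sqrt{M_iM_j}\,(R\,m_\nu R^\dagger)_{ij}/v_u^2,$$

where $v_u\simeq174$ GeV. We take $m_\nu={\rm diag}(0.001,\,0.009,\,0.050)$ eV. For the rows of $R$ we choose $(0,\cos\omega,\sin\omega)$, $(0,-\sin\omega,\cos\omega)$ and $(1,0,0)$, with $\omega=\pi/4+i\vartheta$. Then

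$$\frac{{\rm Im}\,[(hh^\dagger)_{12}^2]}{(hh^\dagger)_{11}}=\frac{M_2(m_{\nu3}-m_{\nu2})}{v_u^2}\tanh2\vartheta.$$

For $\Delta=M_2/M_1-1=0.05$ the self-energy contribution [18] dominates. The decays of $N_1^c$ and $N_2^c$ give asymmetries of the same sign, with

$$|\varepsilon|\simeq\frac{M_1(m_{\nu3}-m_{\nu2})}{8\pi v_u^2\,\Delta}\,|\tanh2\vartheta|\simeq1.1\cdot10^{-3}\,|\tanh2\vartheta|.\tag{41}$$

The widths are about $10^{-4}M_{1,2}$, far below the mass splitting, so no resonant resummation is needed. The observed $Y_B\simeq8.7\cdot10^{-11}$ follows for $|\tanh2\vartheta|\simeq0.6$, with the sign set by that of $\vartheta$.

The reheat temperature is essentially that of Ref. [3]. Its requirement $m_{3/2}\gtrsim10$ TeV from thermal gravitino production therefore carries over. Non-thermal production depends on the hidden sector, which we leave unspecified.

## V. Conclusions

In IGHI the point of restored gauge symmetry is singular. The inflaton therefore cannot cancel the growth of vector-multiplet amplitudes as an ordinary Higgs field does while keeping a Planckian cut-off. We turned this observation into the bound $L<3M_{\rm GUT}/2g$ for all Kähler potentials of the form of Eq. (12), with a similar bound for non-Abelian multiplets. In particular, the Planckian cut-off claimed in Ref. [3] does not hold.

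Within the class of Sec. II A, the only way out is an Abelian Higgs field with the Stückelberg term of Eq. (14). The model of Eq. (17) takes it. It has $L=m_{\rm P}$, an inflationary path that is a global minimum in the transverse directions, and $n_{\rm s}\simeq0.970$–$0.972$ with $r\simeq0.004$–$0.032$ for $0.01\le\kappa\le10$. It also accommodates the $\mu$ term and the baryon asymmetry within Eq. (37).

Our unitarity statements are at tree level. As in Refs. [3, 4], the Kähler potential is not the most general one allowed by the symmetries, and we have not derived it from an ultraviolet theory.

## References

[1] A. Zee, Phys. Rev. Lett. **42**, 417 (1979).

[2] G. F. Giudice and H. M. Lee, arXiv:1402.2129; C. Pallis, arXiv:1403.5486.

[3] C. Pallis and Q. Shafi, Eur. Phys. J. C **78**, 523 (2018), arXiv:1803.00349.

[4] C. Pallis, Astronomy **5**, no. 2, 9 (2026), arXiv:2602.05623.

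[5] L. Balkenhol *et al.*, arXiv:2512.10613.

[6] C. P. Burgess, H. M. Lee and M. Trott, arXiv:1002.2730; M. P. Hertzberg, arXiv:1002.2995; Y. Ema, R. Jinno, K. Mukaida and K. Nakayama, arXiv:1609.05209.

[7] R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1511.00724; Y. Ema, R. Kitano and T. Terada, arXiv:1807.06940.

[8] S. Chang and M. A. Luty, arXiv:1902.05556; A. Falkowski and R. Rattazzi, arXiv:1902.05936; T. Cohen, N. Craig, X. Lu and D. Sutherland, arXiv:2108.03240.

[9] B. Körs and P. Nath, J. High Energy Phys. **12**, 005 (2004).

[10] F. Takahashi, Phys. Lett. B **693**, 140 (2010); K. Nakayama and F. Takahashi, J. Cosmol. Astropart. Phys. **02**, 010 (2011).

[11] C. Pallis and N. Toumbas, arXiv:1512.05657.

[12] R. Kallosh and A. Linde, J. Cosmol. Astropart. Phys. **04**, 017 (2022); arXiv:2605.04415. See also C. Pallis, arXiv:2505.23243.

[13] A. R. Liddle and S. M. Leach, Phys. Rev. D **68**, 103503 (2003).

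[14] G. Dvali, G. Lazarides and Q. Shafi, Phys. Lett. B **424**, 259 (1998).

[15] M. Ekhterachian, A. Hook, S. Kumar and Y. Tsai, Phys. Rev. D **104**, 035034 (2021).

[16] G. Lazarides and Q. Shafi, Phys. Lett. B **258**, 305 (1991).

[17] J. A. Casas and A. Ibarra, Nucl. Phys. B **618**, 171 (2001).

[18] L. Covi, E. Roulet and F. Vissani, Phys. Lett. B **384**, 169 (1996).
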